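\documentclass[11pt,envcountsect,envcountsame]{llncs}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,times}

\def\cost{\mathrm{cost}}
\def\OPT{\mathrm{OPT}}

\title{Deterministic Imposing Mechanisms for Facility Location Games\\ in General Metric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle
\pagestyle{plain}

\begin{abstract}
We study deterministic strategyproof mechanisms without money for $K$-Facility Location. In the standard model, such mechanisms are very weak. Their approximation ratio is linear in the number $n$ of agents for one facility on a circle and for two facilities on the line, and it is unbounded for two facilities on a star. Fotakis and Tzamos asked what can be achieved by deterministic \emph{imposing} mechanisms, which also decide the facility that each agent uses.

Our main result is a deterministic strategyproof imposing mechanism that opens $O(K)$ facilities and whose cost is within an absolute constant factor of the optimal cost with $K$ facilities. This holds for all $K$ and $n$, for the $L_p$ norm of the connection costs with any given $p\in[1,\infty]$, and in every metric space whose closed balls are compact. The constants depend on none of these parameters. The mechanism scans the agents once in each direction, and offers to each agent locations that were selected before the scans reached her.

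We also show that a single extra facility suffices for a bounded approximation ratio. For every $K$ and in every such metric space, a deterministic strategyproof imposing mechanism with $K+1$ facilities approximates the optimal maximum cost with $K$ facilities within a factor that depends only on $K$.
\end{abstract}

\section{Introduction}

In a \emph{$K$-Facility Location game}, each of $n$ agents has a private location in a metric space and wants to be served by a nearby facility. A \emph{mechanism} collects the agents' reports and decides where the facilities are built. It uses no payments, and it should be \emph{strategyproof}, i.e., a truthful report should be optimal for each agent whatever the others report. Its \emph{approximation ratio} compares the agents' cost with the least cost achievable with $K$ facilities. The standard objectives are the total distance of the agents to their facilities, called the \emph{social cost}, the maximum distance, and more generally the $L_p$ norm of the distances.

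The authority that builds the facilities often also decides who uses them, as with schools or polling stations. A mechanism with this power is called \emph{imposing}. We show that imposition, together with a constant-factor increase in the number of facilities, gives a constant approximation ratio without any randomization.

\smallskip\noindent{\bf Previous Work.}
For one facility on the line, the median is strategyproof and minimizes the social cost \cite{Moul80}. On a circle, every onto deterministic strategyproof mechanism is a dictatorship \cite{SV02}, so the best ratio for the social cost is $n-1$ \cite{AFPT09}. Procaccia and Tennenholtz \cite{PT09} gave an $(n-2)$-approximate mechanism for two facilities on the line, and Lu et al.~\cite{LSWZ10} proved a linear lower bound.

Fotakis and Tzamos \cite{FT14} showed that $n-2$ is best possible for $n\geq5$. They also showed that no deterministic anonymous strategyproof mechanism has a bounded ratio for $K\geq3$ on the line, and that no deterministic strategyproof mechanism has a bounded ratio for $K=2$ on a star. In their concluding section, they report deterministic imposing mechanisms of ratio $n-1$ for two and for three facilities on the line. They ask about the best ratio in these cases, and whether deterministic imposing mechanisms can have a bounded ratio for all $K\geq4$.

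\smallskip\noindent{\bf Motivation and Contribution.}
These results identify two obstacles for deterministic mechanisms. The first is that the ratio becomes unbounded when there are several facilities or when the space branches. The second is that even where the ratio is bounded, it is linear in $n$, because a few agents determine the outcome regardless of how many others they harm. Our main result removes both obstacles.

Theorem~\ref{thm:main} gives a deterministic strategyproof imposing mechanism that opens at most $51K$ facilities and has a constant approximation ratio. The mechanism exists for every $L_p$ objective, so it covers $K$-Median, $K$-Means, and $K$-Center. It applies to every \emph{proper} metric space, i.e., every space whose closed balls are compact. These include all finite metrics, all networks with finitely many edges, and all finite-dimensional normed spaces. Some increase in the number of facilities is necessary for such a theorem: with a single facility, imposition has no effect, and the lower bound of $n-1$ for the circle applies.

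Theorem~\ref{thm:one} shows that one extra facility already removes the first obstacle. With $K+1$ facilities, we obtain a ratio of at most $2(5K)^{K^2}$ for the maximum cost, and hence a ratio of $O(n)$ for the social cost for every fixed $K$, again in every proper metric space.

To the best of our knowledge, no deterministic strategyproof mechanism was previously known to have a bounded ratio for $K\geq2$ in general metrics with a number of facilities that depends only on $K$, with or without imposition. We stress the limits of our results. They answer the question of \cite{FT14} about $K\geq4$ only up to one extra facility, and the case of exactly $K$ facilities remains open. Moreover, our constants are large, and we have not tried to optimize them.

\smallskip\noindent{\bf Other Related Work.}
We briefly discuss randomized mechanisms and the origins of our techniques.

\smallskip\noindent{\em Randomized Mechanisms.}
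The {\sc Proportional} mechanism is $4$-approximate for two facilities in every metric space \cite{LSWZ10}. Ma and Peng \cite{MP26} improved this ratio in Ptolemaic spaces. On the line, a ratio of $n$ is achievable for every $K$ \cite{FT13}, and constant ratios for $K=3$ were recently obtained by Aziz, Mackenzie, and Suzuki \cite{AMS26} and by Jia \cite{Jia26}. All these mechanisms are strategyproof in expectation and do not use imposition.

\smallskip\noindent{\em Imposing Mechanisms.}
Imposition was introduced by Nissim, Smorodinsky, and Tennenholtz \cite{NST12}. Fotakis and Tzamos \cite{FT10} proved that a winner-imposing version of {\sc Proportional}, which is randomized, is strategyproof and $4K$-approximate in general metrics. Mechanisms that assign agents to facilities also arise when the facilities have capacities \cite{ACLLW20}.

\smallskip\noindent{\em Techniques.}
We use a variant of the radii of Mettu and Plaxton \cite{MP03}, and our scans are in the spirit of online facility location \cite{Mey01,Fot08}. The idea of letting groups of agents decide for each other appears in impartial selection \cite{AFPT11}. In that setting, Bjelde, Fischer, and Klimm \cite{BFK17} obtain a deterministic rule by scanning a fixed order in both directions and allowing two winners. We borrow this idea. Rounding an estimate so that most agents agree on it is due to Goldberg and Hartline \cite{GH03}. Letting a distant agent choose a point beyond a threshold follows the deterministic circle mechanism of \cite{LSWZ10} and its adaptation in \cite{FT14}. Our main technical contribution is to bound the total number of facilities used when every agent is offered a different solution.

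\section{Notation, Definitions, and Preliminaries}
\label{s:prelim}

\noindent{\bf Instances.}
Throughout, $(X,d)$ is a proper metric space. For $v\in X$ and $S\subseteq X$, we let $d(v,S)=\inf_{s\in S}d(v,s)$, with $d(v,\emptyset)=\infty$. By properness, every nonempty closed set contains a point nearest to $v$. The set of agents is $N=\{1,\ldots,n\}$, with $n\geq2$. An \emph{instance} is a tuple $\vec x\in X^n$, and $\vec x_{-i}$ is the tuple without $x_i$.

\smallskip\noindent{\bf Mechanisms.}
A \emph{deterministic imposing mechanism} $F$ maps each instance $\vec x$ to a tuple $(F_1(\vec x),\ldots,F_n(\vec x))\in X^n$, where $F_i(\vec x)$ is the facility that agent $i$ must use. The facilities \emph{opened} by $F$ are the distinct points of this tuple. The cost of agent $i$ is $d(x_i,F_i(\vec x))$. The mechanism is \emph{strategyproof} if
\[ d(x_i,F_i(\vec x))\leq d(x_i,F_i(\vec x_{-i},y))\qquad\mbox{for all $\vec x\in X^n$, $i\in N$, and $y\in X$.} \]

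\noindent{\bf Objectives.}
For $p\in[1,\infty]$, we let $\cost_p[F(\vec x)]$ be the $L_p$ norm of the agents' costs. For a finite nonempty $S\subseteq X$, we let $\cost_p(S)$ be the $L_p$ norm of $(d(x_i,S))_{i\in N}$. The minimum of $\cost_p(S)$ over all $S$ with $|S|\leq K$ is attained, by properness, and is denoted $\OPT_p(\vec x)$. A mechanism has \emph{approximation ratio} $\rho$ if $\cost_p[F(\vec x)]\leq\rho\,\OPT_p(\vec x)$ for all $\vec x$. Thus the benchmark always has $K$ facilities.

\smallskip\noindent{\bf Menus.}
Our mechanisms compute, for each agent $i$ and \emph{from $\vec x_{-i}$ only}, a finite set $H_i\subseteq X$ of \emph{hosts} and a threshold $R_i\geq0$. The \emph{menu} of agent $i$ is the nonempty closed set
\[ M_i=H_i\cup\{v\in X: d(v,H_i)\geq R_i\}. \]
Agent $i$ is assigned to a point of $M_i$ nearest to her report. Ties are broken in favor of hosts, and otherwise by an arbitrary fixed rule. We call this a \emph{menu mechanism}, and we call agent $i$ \emph{private} if she is assigned to a point outside $H_i$. A host is opened only if some agent is assigned to it.

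\smallskip\noindent{\bf Radii.}
Let $p<\infty$, and let $z>0$ be a parameter, which we call the \emph{price}. For $Q\subseteq N$ and $v\in X$, we define
\[ r_Q(v)=\min\big\{r\geq0:\ r^p\cdot|\{j\in Q: d(v,x_j)\leq r\}|\geq z^p\big\}, \]
with $r_\emptyset(v)=\infty$. For $Q\neq\emptyset$, the minimum is attained and is positive. We write $r_{-i}$ for $r_{N\setminus\{i\}}$, and $r_Q(v;z)$ when the price has to be specified. Clearly, $r_Q(v;z)$ does not increase when $Q$ grows, and does not decrease when $z$ grows.

\subsection{Useful Properties}

\begin{proposition}\label{prop:menu}
Every menu mechanism is strategyproof. The cost of agent $i$ is at most $\min\{d(x_i,H_i),R_i\}$. If $i$ is private, then $d(x_i,H_i)>R_i/2$.
\end{proposition}

\begin{proof}
Agent $i$ receives a point of $M_i$ whatever she reports, and she receives a nearest one if she is truthful. Her cost is at most $d(x_i,H_i)$. If this distance is at least $R_i$, then $x_i\in M_i$ and her cost is $0$. The last claim is trivial if $H_i=\emptyset$. Otherwise, a private agent receives a point $v$ with $d(x_i,v)<d(x_i,H_i)$, and so $R_i\leq d(v,H_i)<2d(x_i,H_i)$.
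\qed\end{proof}

\begin{proposition}\label{prop:radii}
For all $u,v\in X$ and all nonempty $Q\subseteq N$:
\begin{enumerate}
\item[(a)] $r_Q(u)\leq r_Q(v)+d(u,v)$.
\item[(b)] $r_Q(v)\leq\max\{z,d(v,x_j)\}$ for every $j\in Q$.
\item[(c)] If $Q=Q_1\cup Q_2$, then $\min\{r_{Q_1}(v),r_{Q_2}(v)\}\leq2r_Q(v)$.
\item[(d)] If $r_N(v)<z$, then $r_{-i}(v)\leq2r_N(v)$ for every agent $i$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (a), the ball of radius $r_Q(v)+d(u,v)$ around $u$ contains the ball of radius $r_Q(v)$ around $v$. For (b), the ball of the stated radius contains an agent of $Q$, and the radius is at least $z$. For (c), one of $Q_1,Q_2$ contains at least half of the agents of $Q$ within distance $r_Q(v)$ of $v$, and doubling the radius multiplies $r^p$ by at least $2$. For (d), the ball of radius $r_N(v)<z$ around $v$ contains at least two agents. So at least half of them remain when $i$ is removed, and we conclude as in (c).
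\qed\end{proof}

\begin{proposition}\label{prop:sum}
For every finite nonempty $S\subseteq X$,
\[ \Big(\sum_{i\in N}r_N(x_i)^p\Big)^{1/p}\leq3\,\cost_p(S)+2z|S|^{1/p}. \]
\end{proposition}

\begin{proof}
For each agent $i$, let $c(i)$ be a point of $S$ nearest to $x_i$. Consider a point $c\in S$ whose cluster $N_c=\{i:c(i)=c\}$ has size $w\geq1$. Let $\mu$ be the $\lceil w/2\rceil$-th smallest distance from $c$ to an agent of $N_c$. At least $w/2$ agents are within distance $\mu$ of $c$, so $r_N(c)\leq\max\{\mu,z(2/w)^{1/p}\}$. Also, at least $w/2$ agents of $N_c$ are at distance at least $\mu$ from $c$. Hence
\[ w\,r_N(c)^p\leq w\mu^p+2z^p\leq2\sum_{i\in N_c}d(x_i,c)^p+2z^p. \]
Summing over the clusters, the $L_p$ norm of $(r_N(c(i)))_{i\in N}$ is at most
\[ \big(2\,\cost_p(S)^p+2|S|z^p\big)^{1/p}\leq2\,\cost_p(S)+2z|S|^{1/p}. \]
The claim follows from $r_N(x_i)\leq d(x_i,c(i))+r_N(c(i))$ and Minkowski's inequality.
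\qed\end{proof}

\section{A Constant Approximation Ratio with $O(K)$ Facilities: Outline}
\label{s:outline}

We now state our main result and describe the steps of its proof.

\begin{theorem}\label{thm:main}
There is an absolute constant $\rho$ with the following property. For every proper metric space, all $K\geq1$ and $n\geq2$, and every $p\in[1,\infty]$, there is a deterministic strategyproof imposing mechanism $F$ that, for all instances $\vec x$, opens at most $51K$ facilities and has $\cost_p[F(\vec x)]\leq\rho\,\OPT_p(\vec x)$.
\end{theorem}

The case where $K=p=1$ and $n$ is even shows why extra facilities help. We split the agents into two fixed halves $A$ and $B$, and assign each half to an optimal single facility for the other half. This is strategyproof. If $c$ is optimal for $N$ and $c_B$ is optimal for $B$, then $|B|\,d(c,c_B)\leq2\sum_{j\in B}d(x_j,c)$. The same holds for $A$, and so the ratio is at most $3$.

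For $K\geq2$, a fixed split fails, because a whole cluster may lie in one half. Instead, we give every agent $i$ her own split, into the agents before her and the agents after her. One of the two sides contains at least half of the other agents near $x_i$. To keep these $n$ splits from producing $n$ unrelated solutions, we process each side by an online rule that never withdraws a point. Then all agents draw their hosts from just two sequences of points.

These sequences may still be long, since a scan can select many points as it closes in on a dense cluster. We therefore do not offer a point to agent $i$ if the reports of the others reveal a much denser candidate nearby. Different agents discard different points. The key step, Lemma~\ref{l:overlap}, shows that nevertheless few points survive for at least one agent. For a fixed price, this gives the following theorem, which we prove in Section~\ref{s:price}.

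\begin{theorem}\label{thm:price}
For every $p\in[1,\infty)$ and every price $z>0$, there is a menu mechanism $F^z$ such that for all instances $\vec x$:
\begin{enumerate}
\item[(i)] the cost of each agent $i$ is at most $800\,r_N(x_i;z)$;
\item[(ii)] for every finite nonempty $S\subseteq X$, at most $15\big(|S|+(\cost_p(S)/z)^p\big)$ facilities are opened.
\end{enumerate}
\end{theorem}

With $p=1$, Theorem~\ref{thm:price} and Proposition~\ref{prop:sum} immediately give a result for the variant where the number of facilities is not fixed and each facility has an opening cost.

\begin{corollary}
In every proper metric space and for every $z>0$, there is a deterministic strategyproof imposing mechanism that approximates, within an absolute constant factor, the minimum of the social cost plus $z$ times the number of facilities.
\end{corollary}

For Theorem~\ref{thm:main}, the right price is $\OPT_p(\vec x)/K^{1/p}$, which depends on all the reports. In Section~\ref{s:main}, we give each agent a price computed without her, and show that two prices account for all but $K+1$ of the agents.

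\section{Facility Allocation at a Fixed Price: The Proof of Theorem~\ref{thm:price}}
\label{s:price}

Throughout this section, $p<\infty$ and $z>0$ are fixed.

\subsection{The {\sc Two-Scans} Mechanism}

The \emph{forward scan} builds sets $\emptyset=P_0\subseteq P_1\subseteq\cdots\subseteq P_n$ of reported locations. In step $t$, it starts with $P=P_{t-1}$. While there is an agent $j\leq t$ with
\begin{equation}\label{eq:scan}
d(x_j,P)>6\,r_{\{1,\ldots,t\}}(x_j),
\end{equation}
it adds to $P$ the location of the smallest such $j$. No location is added twice, so the step terminates, and we let $P_t$ be the resulting set. Note that $P_t$ depends only on $x_1,\ldots,x_t$.

The \emph{backward scan} is the same procedure with the order of the agents reversed. It builds sets $\emptyset=P'_{n+1}\subseteq P'_n\subseteq\cdots\subseteq P'_1$, where $P'_t$ depends only on $x_t,\ldots,x_n$.

The \emph{candidates} of agent $i$ are the points of $C_i=P_{i-1}\cup P'_{i+1}$. A candidate $h'\in C_i$ \emph{dominates} a candidate $h\in C_i$ for agent $i$ if
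\begin{equation}\label{eq:dom}
r_{-i}(h')\leq r_{-i}(h)/2\qquad\mbox{and}\qquad d(h,h')\leq3\,r_{-i}(h).
\end{equation}
We let $H_i$ be the set of candidates that are not dominated for $i$, and we let $R_i=800z$. These depend only on $\vec x_{-i}$. The resulting menu mechanism is $F^z$, which we call {\sc Two-Scans}.

\subsection{The Cost of the Agents}

\begin{lemma}\label{l:cover}
For every agent $i$ and every $v\in X$, $d(v,C_i)\leq26\,r_{-i}(v)$ and $d(v,H_i)\leq200\,r_{-i}(v)$.
\end{lemma}

\begin{proof}
Let $r=r_{-i}(v)$. By Proposition~\ref{prop:radii}(c), $r_Q(v)\leq2r$ for $Q=\{1,\ldots,i-1\}$ or for $Q=\{i+1,\ldots,n\}$. By symmetry, we assume the former. Some agent $j\in Q$ is within distance $2r$ of $v$, and $r_Q(x_j)\leq4r$ by Proposition~\ref{prop:radii}(a). When step $i-1$ ends, agent $j$ does not satisfy (\ref{eq:scan}). Hence $d(x_j,P_{i-1})\leq24r$, and $d(v,C_i)\leq26r$.

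Let $h_0\in C_i$ be within distance $26r$ of $v$, so that $r_{-i}(h_0)\leq27r$. As long as $h_\ell$ is dominated, let $h_{\ell+1}$ be a candidate that dominates it. The radius is at least halved each time and $C_i$ is finite, so the sequence ends at a host. By (\ref{eq:dom}), the distance from $v$ to this host is at most
\[ 26r+3\cdot27r\sum_{\ell\geq0}2^{-\ell}=188r, \]
as required.
\qed\end{proof}

By Proposition~\ref{prop:menu} and Lemma~\ref{l:cover}, the cost of agent $i$ is at most $\min\{200\,r_{-i}(x_i),\,800z\}$. If $r_N(x_i)<z$, the first term is at most $400\,r_N(x_i)$, by Proposition~\ref{prop:radii}(d). Otherwise, the second term is at most $800\,r_N(x_i)$. This proves part (i) of Theorem~\ref{thm:price}.

\subsection{The Number of Facilities}

Let $U=P_n\cap\bigcup_{i\in N}H_i$ be the set of points of the forward scan that are hosts for at least one agent. For $h\in U$, let $B_h$ be the closed ball of radius $2r_N(h)$ around $h$.

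\begin{lemma}\label{l:overlap}
Every point of $X$ lies in at most $7$ of the balls $B_h$, $h\in U$.
\end{lemma}

\begin{proof}
Suppose that the balls of eight distinct points $h_1,\ldots,h_8\in U$ have a common point. We number these points in the order in which the forward scan added them. When $h_{\ell+1}$ was added, say in step $t$, the point $h_\ell$ was already present. Hence, by (\ref{eq:scan}),
\[ 6\,r_N(h_{\ell+1})\leq6\,r_{\{1,\ldots,t\}}(h_{\ell+1})<d(h_\ell,h_{\ell+1})\leq2r_N(h_\ell)+2r_N(h_{\ell+1}). \]
Thus $r_N(h_{\ell+1})<r_N(h_\ell)/2$ for each $\ell$, and $r_N(h_8)<r_N(h_1)/128$.

Let $i$ be an agent with $h_1\in H_i$, and let $r=r_{-i}(h_1)\geq r_N(h_1)$. Since $h_1$ is a reported location, Proposition~\ref{prop:radii}(b) gives $r_N(h_1)\leq z$. So $r_N(h_8)<z$, and Proposition~\ref{prop:radii}(d) gives
\[ r_{-i}(h_8)\leq2r_N(h_8)<r/64. \]
The point $h_8$ need not be a candidate of $i$. However, by Lemma~\ref{l:cover}, there is a candidate $h'\in C_i$ with $d(h_8,h')\leq26r/64$. By Proposition~\ref{prop:radii}(a), $r_{-i}(h')\leq27r/64<r/2$. Since $B_{h_1}$ and $B_{h_8}$ intersect, we also have
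\[ d(h_1,h')\leq2r_N(h_1)+2r_N(h_8)+d(h_8,h')\leq2r+\frac{r}{64}+\frac{26r}{64}<3r. \]
Hence $h'$ dominates $h_1$ for agent $i$, which contradicts $h_1\in H_i$.
\qed\end{proof}

For the next two lemmas, we fix a finite nonempty $S\subseteq X$, and let $T=|S|+(\cost_p(S)/z)^p$.

\begin{lemma}\label{l:hosts}
$\big|\bigcup_{i\in N}H_i\big|\leq14T$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:overlap}, at most $7|S|$ of the balls $B_h$, $h\in U$, meet $S$. Consider an $h\in U$ whose ball does not meet $S$, and let $N_h$ be the set of agents within distance $r_N(h)$ of $h$. Each of them is at distance more than $r_N(h)$ from $S$. So, by the definition of the radius,
\[ \sum_{j\in N_h}d(x_j,S)^p\geq|N_h|\,r_N(h)^p\geq z^p. \]
By Lemma~\ref{l:overlap}, each agent belongs to at most $7$ of the sets $N_h$. Hence there are at most $7(\cost_p(S)/z)^p$ such points $h$, and $|U|\leq7T$. By symmetry, at most $7T$ points of the backward scan are hosts for some agent. Every host belongs to one of the two scans.
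\qed\end{proof}

\begin{lemma}\label{l:private}
At most $T$ agents are private.
\end{lemma}

\begin{proof}
If $i$ is private, then $d(x_i,H_i)>400z$ by Proposition~\ref{prop:menu}, and so $r_{-i}(x_i)>2z$ by Lemma~\ref{l:cover}. By Proposition~\ref{prop:radii}(b), every other agent is at distance more than $2z$ from $x_i$. Hence each point of $S$ has at most one private agent within distance $z$. Moreover, at most $(\cost_p(S)/z)^p$ agents are at distance more than $z$ from $S$.
\qed\end{proof}

Every opened facility is a host or is the facility of a private agent. Thus at most $15T$ facilities are opened, which proves part (ii) and completes the proof of Theorem~\ref{thm:price}.

\section{Selecting the Price: The Proof of Theorem~\ref{thm:main}}
\label{s:main}

We first assume that $p<\infty$, and write $O=\OPT_p(\vec x)$ and $O_i=\OPT_p(\vec x_{-i})\leq O$. The mechanism $F$ treats agent $i$ as follows:
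\begin{itemize}
\item If $O_i=0$, she is assigned to her reported location, i.e., $H_i=\emptyset$ and $R_i=0$.
\item Otherwise, let $z_i$ be the smallest number of the form $4^m$, $m\in\mathbb Z$, with $z_i\geq4O_i/K^{1/p}$. She is assigned to $F^{z_i}_i(\vec x)$.
\end{itemize}
Since $z_i$ depends only on $\vec x_{-i}$, this is a menu mechanism, and so it is strategyproof. If $O=0$, every agent is assigned to her own location, and at most $K$ facilities are opened. From now on, we assume that $O>0$. We call agent $i$ \emph{critical} if $O_i<O/4$.

\begin{lemma}\label{l:critical}
At most $K+1$ agents are critical.
\end{lemma}

\begin{proof}
Let $i$ be critical, and let $S$ be optimal for $\vec x_{-i}$. For every $j\neq i$, we have $d(x_j,S)\leq O_i$, and so
\[ O\leq O_i+d(x_i,S)\leq2O_i+d(x_i,x_j). \]
Hence every critical agent is at distance more than $O/2$ from every other agent. If there were $K+1$ critical agents besides $i$, two of them would have the same nearest point in $S$. Their distance would be at most $2O_i<O/2$, a contradiction.
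\qed\end{proof}

Let $Z=O/K^{1/p}$, and let $z_0\in[Z,4Z)$ be the smallest power of $4$ that is at least $Z$. Let $S^*$ be optimal for $\vec x$.

\smallskip\noindent{\bf The Number of Facilities.}
If $i$ is not critical, then $Z\leq4O_i/K^{1/p}\leq4Z$, and so $z_i\in\{z_0,4z_0\}$. Hence her facility is among those opened by $F^{z_0}(\vec x)$ or by $F^{4z_0}(\vec x)$. By Theorem~\ref{thm:price}(ii) with $S=S^*$, the former opens at most $15(K+K)$ facilities and the latter at most $15(K+K/4)$. Each critical agent accounts for at most one more facility. The total is at most $30K+18.75K+K+1\leq51K$.

\smallskip\noindent{\bf The Approximation Ratio.}
An agent with $O_i=0$ has cost $0$. Every other agent, critical or not, has $z_i\leq4z_0<16Z$. By Theorem~\ref{thm:price}(i), her cost is at most $800\,r_N(x_i;16Z)$. Proposition~\ref{prop:sum}, with price $16Z$ and $S=S^*$, now gives
\[ \cost_p[F(\vec x)]\leq800\,\big(3O+32ZK^{1/p}\big)=28000\,O. \]

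Finally, for $p=\infty$, we use the mechanism for $q=\log_2n\geq1$. Every $\vec c\in\mathbb R^n$ satisfies $\|\vec c\|_\infty\leq\|\vec c\|_q\leq2\|\vec c\|_\infty$, so the ratio at most doubles. This completes the proof of Theorem~\ref{thm:main}. \qed

\begin{remark}
We may replace $O_i$ by any estimate in $[O_i,\alpha O_i]$ that is computed from $\vec x_{-i}$. Then the prices of the non-critical agents are powers of $4$ in $[Z,16\alpha Z)$, and the same proof gives $O(K\log(2\alpha))$ facilities and a ratio of $O(\alpha)$. For the social cost in an explicitly given finite metric, local search \cite{AGKMMP04} provides such an estimate with a constant $\alpha$, and the mechanism runs in polynomial time.
\end{remark}

\section{A Bounded Approximation Ratio with One Extra Facility}
\label{s:one}

We next show that $K+1$ facilities suffice if we only ask for a bounded approximation ratio.

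\begin{theorem}\label{thm:one}
For every proper metric space and all $K\geq1$ and $n\geq2$, there is a deterministic strategyproof imposing mechanism that opens at most $K+1$ facilities, and under which the cost of every agent is at most $2(5K)^{K^2}\OPT_\infty(\vec x)$. In particular, its approximation ratio is at most $2(5K)^{K^2}n^{1/p}$ for every $p\in[1,\infty]$.
\end{theorem}

With so few facilities, we cannot afford to open one facility for an agent $a$ and another one at $x_a$ for the agents near her. So we offer $x_a$ to a later agent only if, whenever the offer is taken, agent $a$ is herself assigned to $x_a$. We achieve this by placing each agent's threshold in a wide gap between the distance scales of the instance.

\smallskip\noindent{\bf The Mechanism.}
Let $L=5K$. The \emph{isolation} of agent $a$ is $s_a=\min_{b<a}d(x_a,x_b)$, with $s_1=\infty$. Let $\delta_i$ be the maximum, over all sets of $K+1$ agents other than $i$, of the minimum distance between two agents of the set. If there is no such set, we let $\delta_i=0$. Among any $K+1$ agents, two have the same nearest facility in an optimal solution, so $\delta_i\leq2\,\OPT_\infty(\vec x)$. Also, by definition,
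\begin{equation}\label{eq:packing}
\mbox{at most $K$ agents other than $i$ can be pairwise at distance more than $\delta_i$.}
\end{equation}
For $\tau\geq0$, let $A_i(\tau)=\{a<i:s_a>\tau\}$. We say that $\tau$ is \emph{valid} for agent $i$ if
\[ \tau\geq\delta_i\qquad\mbox{and}\qquad s_a\geq L^{|A_i(\tau)|+1}\,\tau\ \mbox{ for all $a\in A_i(\tau)$.} \]
Let $\tau_i$ be the smallest valid value, which exists by Lemma~\ref{l:gap}. We use the menu mechanism with
\[ H_i=\{x_a:a\in A_i(\tau_i)\}\qquad\mbox{and}\qquad R_i=4K\tau_i. \]
These depend only on $\vec x_{-i}$, so the mechanism is strategyproof.

\begin{lemma}\label{l:gap}
For every agent $i$, a smallest valid value $\tau_i$ exists, and $\tau_i\leq L^{K^2-1}\delta_i$.
\end{lemma}

\begin{proof}
We start with $\tau=\delta_i$. The agents of $A_i(\delta_i)$ are pairwise at distance more than $\delta_i$, so there are at most $K$ of them. Suppose that the current $\tau$ is not valid, and let $h=|A_i(\tau)|$. Then $A_i(\tau)$ contains agent $1$ and also an agent $a$ with $s_a<L^{h+1}\tau$, so $h\geq2$. We replace $\tau$ by $s_a$. This multiplies $\tau$ by less than $L^{h+1}$ and decreases $h$. Hence we reach a valid value that is at most $L^e\delta_i$, where
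\[ e=\sum_{h=2}^K(h+1)=\frac{K^2+3K-4}{2}\leq K^2-1. \]
If $\tau$ is valid, then so is the largest element of $\{\delta_i\}\cup\{s_a:a<i\}$ that does not exceed $\tau$, since it is at least $\delta_i$ and defines the same set $A_i$. Thus a smallest valid value exists.
\qed\end{proof}

\begin{lemma}\label{l:few}
At most $K+1$ agents are private.
\end{lemma}

\begin{proof}
We first show that every private agent $i$ has $s_i>\delta_i$. This is clear for $i=1$. For $i\geq2$, consider the graph on $\{1,\ldots,i-1\}$ in which two agents are adjacent if their distance is at most $\tau_i$. The smallest agent of each connected component belongs to $A_i(\tau_i)$. On a shortest path in this graph, the first, third, fifth, \ldots\ vertices are pairwise nonadjacent. So, by (\ref{eq:packing}), the path has at most $2K-1$ edges. Hence every agent before $i$ is within distance $(2K-1)\tau_i$ of $H_i$. On the other hand, Proposition~\ref{prop:menu} gives $d(x_i,H_i)>2K\tau_i$. Therefore $s_i>\tau_i\geq\delta_i$.

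Now suppose that there are $K+2$ private agents, and let $b<a$ be a closest pair among them. The $K+1$ of them other than $a$ are pairwise at distance at least $d(x_a,x_b)$. Hence $\delta_a\geq d(x_a,x_b)\geq s_a$, a contradiction.
\qed\end{proof}

\begin{lemma}\label{l:exact}
If agent $i$ is assigned to $x_a$, with $a\in A_i(\tau_i)$, then agent $a$ is private and is also assigned to $x_a$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:menu}, $d(x_i,x_a)\leq4K\tau_i$. Consider any set of $K+1$ agents that does not contain $a$. If it contains $i$, we replace $i$ by $a$, which decreases its minimum pairwise distance by at most $d(x_i,x_a)$. In either case, we obtain a set of $K+1$ agents that does not contain $i$. Therefore
\[ \delta_a\leq\delta_i+d(x_i,x_a)\leq(4K+1)\tau_i\leq L\tau_i. \]
We claim that $\tau=L\tau_i$ is valid for $a$. Let $h=|A_i(\tau_i)|\geq1$. Since $a<i$ and $\tau\geq\tau_i$, we have $A_a(\tau)\subseteq A_i(\tau_i)\setminus\{a\}$. So every $b\in A_a(\tau)$ satisfies
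\[ s_b\geq L^{h+1}\tau_i=L^h\tau\geq L^{|A_a(\tau)|+1}\tau, \]
which proves the claim. Hence $\tau_a\leq L\tau_i$. The hosts of $a$ are locations of agents before $a$, and so
\[ d(x_a,H_a)\geq s_a\geq L^2\tau_i\geq L\tau_a\geq R_a. \]
Thus $x_a$ belongs to the menu of $a$, and she is assigned to it. Since $s_a>\tau_i\geq0$, we have $x_a\notin H_a$, and so $a$ is private.
\qed\end{proof}

By Lemma~\ref{l:exact}, every opened facility is the facility of some private agent. By Lemma~\ref{l:few}, at most $K+1$ facilities are opened. By Proposition~\ref{prop:menu} and Lemma~\ref{l:gap}, the cost of agent $i$ is at most $4K\tau_i\leq L^{K^2}\delta_i\leq2L^{K^2}\OPT_\infty(\vec x)$. The bound for general $p$ follows from $\OPT_\infty(\vec x)\leq\OPT_p(\vec x)$. This completes the proof of Theorem~\ref{thm:one}. \qed

\section{Discussion and Open Problems}

The main problem left open is the original question of \cite{FT14}: can the extra facility of Theorem~\ref{thm:one} be removed on the line? It would also be interesting to determine how many facilities are needed for a constant approximation ratio in general metrics. Two suffice for $K=1$, and our bound of $51K$ is unlikely to be tight.

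Our mechanisms use imposition in an essential way, since an agent can influence the hosts offered to the others and must be prevented from using them. We do not know whether imposition is necessary for Theorem~\ref{thm:main}. In particular, is there a deterministic strategyproof mechanism for general metrics that lets every agent use her nearest facility, and whose number of facilities and approximation ratio for the social cost both depend only on $K$?

\end{document}
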